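\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Minimal heteroclinics by calibration]{Minimal heteroclinics of a singular quasilinear\\ bistable equation by calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonheure, Coelho and Nys showed that, for a double well potential $W$, the energy
\[
\int_{\R\times\omega}\left(1-\sqrt{1-|\nabla u|^2}+W(u)\right)\dd x\dd y
\]
has a minimal transition between the wells, which is one-dimensional and unique up to translations. We give a short proof, based on expanding the squared distance between two unit vectors. It uses no rearrangement, minimizing sequence, variation or regularization. We also determine when the minimizer is the only heteroclinic solution and how smooth it is. These two points need a correction when $W$ is merely of class $C^1$.
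\end{abstract}

\maketitle

\section{Introduction}

The minimal transitions from $-1$ to $1$ for the Allen--Cahn energy can be read off from the identity
\[
\frac12|u'|^2+W(u)=\sqrt{2W(u)}\,u'+\frac12\left(u'-\sqrt{2W(u)}\right)^2 .
\]
The first term on the right has the same integral for all transitions, so the minimizers are those for which the square vanishes. This device is associated with Bogomol'nyi \cite{Bog} in field theory and with Modica and Mortola \cite{MM,Mod} in the theory of phase transitions.

\bigbreak

This note applies it to the singular energy
\begin{equation}\label{eq:J}
\calJ(u)=\int_{\R\times\omega}\left(1-\sqrt{1-|\nabla u|^2}+W(u)\right)\dd x\dd y ,
\end{equation}
defined, with values in $[0,+\infty]$, on the class
\[
\calX=\Big\{u\in W^{1,\infty}(\R\times\omega)\ \Big|\ \|\nabla u\|_{L^\infty}\le1,\ \lim_{x\to\pm\infty}u(x,y)=\pm1\text{ uniformly in }y\in\omega\Big\}.
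\]
Here $N\ge1$ and the cross-section $\omega\subset\R^{N-1}$ is a bounded connected open set of measure $|\omega|$. When $N=1$, the variable $y$ is absent and $|\omega|=1$. The hypotheses on the potential are
\begin{itemize}
\item[$(W_1)$] $W\in C^1(\R)$,
\item[$(W_2)$] $W(\pm1)=0$ and $W>0$ on $\R\setminus\{-1,1\}$.
\end{itemize}
Note that they imply $W'(\pm1)=0$. For functions of $x$ alone, the formal Euler--Lagrange problem is
\begin{equation}\label{eq:bvp}
\left(\frac{u'}{\sqrt{1-|u'|^2}}\right)'=W'(u)\quad\text{in }\R,
\qquad
\lim_{x\to\pm\infty}\big(u(x),u'(x)\big)=(\pm1,0).
\end{equation}
By a solution we mean a function $u\in C^1(\R)$ with $|u'|<1$ such that $p=u'/\sqrt{1-|u'|^2}$ is of class $C^1$ and \eqref{eq:bvp} holds. Since $u'=p/\sqrt{1+p^2}$, every solution is of class $C^2$.

\medbreak

The gradient term in \eqref{eq:J} generates the mean curvature operator of Lorentz--Minkowski space, see \cite{BS}. The minimizers of $\calJ$ in $\calX$ were identified by Bonheure, Coelho and Nys \cite[Theorem 1.1]{BCN}. Their proof has four stages: monotone rearrangement, the direct method on the line, a stretching variation that keeps $|u'|$ away from $1$, and a regularization that excludes other minimizers. A slicing argument \cite[Section 2.3]{BCN} gives one-dimensionality more quickly, but it leaves existence, the gradient bound and uniqueness on the line to be proved.

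In one variable, the ingredients that we use have appeared before. The closest work is that of Folino, Plaza and Strani \cite{FPS} on metastability. They bound the energy of transition layers on an interval from below by a substitute for Young's inequality \cite[(3.2)]{FPS}, and they quote \cite{BCN} for the description of the minimizers. The first order equation of the profile is in Rubiera-Garcia and dos Santos \cite[(8)]{RS}, and Bogomol'nyi bounds for nonquadratic kinetic terms are discussed in \cite{AQSW}. See also \cite{AIM} for a first order reduction of $\phi$-Laplacian equations, and \cite{IM} for calibrations as a route to one-dimensional symmetry in another problem. What we add is the observation that a single exact identity, valid on all of $\calX$ and in every dimension, replaces the four stages at once.

\begin{theorem}\label{thm:main}
Assume $(W_1)$ and $(W_2)$. Then $\calJ$ has a minimum in $\calX$, and its minimizers are exactly the functions $u(x,y)=q(x-a)$, $a\in\R$, for a single nondecreasing profile $q\in C^2(\R)$. This profile solves \eqref{eq:bvp}, and it satisfies $\|q'\|_{L^\infty}<1$ and
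\begin{equation}\label{eq:energy}
1-\frac1{\sqrt{1-|q'|^2}}+W(q)=0 .
\end{equation}
Furthermore, the following assertions hold.
\begin{itemize}
\item[$(i)$] Up to translations, $q$ is the only nondecreasing solution of \eqref{eq:bvp}. It is the only solution, up to translations, if and only if
\begin{equation}\label{eq:div}
\int_{-1}^1\frac{\mathrm{d}s}{\sqrt{W(s)}}=+\infty .
\end{equation}
\item[$(ii)$] For $1\le k\le\infty$, the profile is of class $C^{k+1}$ on the interval $\{|q|<1\}$ if and only if $W$ is of class $C^k$ on $(-1,1)$.
\item[$(iii)$] If $W\in C^2(\R)$, then \eqref{eq:div} holds and $|q|<1$ on $\R$. In particular, if $W\in C^\infty(\R)$, then $q\in C^\infty(\R)$ and $q$ is the unique solution of \eqref{eq:bvp} up to translations.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{BCN}, with two necessary corrections. In the arXiv version of that paper, uniqueness among \emph{all} solutions of \eqref{eq:bvp} and $C^\infty$ regularity are asserted under $(W_1)$ and $(W_2)$ alone. Both fail for $W(s)=|1-s^2|^{3/2}$, as Example~\ref{ex} shows, and $(i)$--$(iii)$ give their correct form. All the other assertions, including the uniqueness of the minimizer, are proved here under the original hypotheses.

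The obstacle met in \cite{BCN} is that the integrand of $\calJ$ has infinite slope at $|\nabla u|=1$, so that a minimizer is not known in advance to solve any equation. We never differentiate $\calJ$, and gradients of length $1$ need no separate treatment.

\bigbreak

Section~\ref{sec:proof} contains the whole proof and relies on none of the works cited above. In Subsection~\ref{sub:identity} we bound $\calJ$ from below and reduce the case of equality to a first order equation. In Subsection~\ref{sub:profile} we solve that equation by separating variables, deduce Theorem~\ref{thm:main}, and give the example.

\section{Calibration of phase transitions in cylinders}\label{sec:proof}

Throughout, $(W_1)$ and $(W_2)$ are in force, elements of $\calX$ are identified with their locally Lipschitz representatives, and $e_1\in\R^N$ is the unit vector of the $x$-axis. We set
\begin{equation}\label{eq:fg}
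g=\sqrt{W(2+W)},\qquad f=\frac{g}{1+W},\qquad\text{so that}\qquad \sqrt{1-f^2}=\frac1{1+W}.
\end{equation}
The function $f:\R\to[0,1)$ is continuous and vanishes exactly at $\pm1$.

\subsection{A sharp lower bound for the energy}\label{sub:identity}

\begin{proposition}\label{prop:bound}
Let $\sigma=\int_{-1}^1g(s)\dd s$. Every $u\in\calX$ satisfies $\calJ(u)\ge\sigma|\omega|$, with equality if and only if $\nabla u=f(u)e_1$ almost everywhere.
\end{proposition}

\begin{proof}
Almost everywhere in $\R\times\omega$,
\[
A=\Big(\nabla u,\ \sqrt{1-|\nabla u|^2}\Big)
\qquad\text{and}\qquad
B=\Big(f(u)e_1,\ \frac1{1+W(u)}\Big)
\]
are unit vectors of $\R^{N+1}$. Multiplying the relation $1-A\cdot B=\frac12|A-B|^2$ by $1+W(u)$ gives
\begin{equation}\label{eq:pointwise}
1-\sqrt{1-|\nabla u|^2}+W(u)=g(u)\,\partial_xu+\frac{1+W(u)}2\,|A-B|^2 .
\end{equation}
Since $u(\pm R,\cdot)\to\pm1$ uniformly as $R\to+\infty$, we have
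\[
\int_{(-R,R)\times\omega}g(u)\,\partial_xu\dd x\dd y
=\int_\omega\int_{u(-R,y)}^{u(R,y)}g(s)\dd s\dd y\ \longrightarrow\ \sigma|\omega| .
\]
The left-hand side and the last term of \eqref{eq:pointwise} are nonnegative, so monotone convergence yields
\begin{equation}\label{eq:identity}
\calJ(u)=\sigma|\omega|+\int_{\R\times\omega}\frac{1+W(u)}2\,|A-B|^2\dd x\dd y ,
\end{equation}
where both sides may be infinite. Finally, by \eqref{eq:fg}, $A=B$ if and only if $\nabla u=f(u)e_1$.
\end{proof}

\subsection{Existence and uniqueness of the minimal profile}\label{sub:profile}

The function
\[
T(s)=\int_0^s\frac{\mathrm{d}r}{f(r)}
\]
is an increasing $C^1$ diffeomorphism from $(-1,1)$ onto an interval $I=(\alpha,\beta)$, with $-\infty\le\alpha<0<\beta\le+\infty$. We define
\[
q=T^{-1}\ \text{ on }I,\qquad q(x)=-1\ \text{ for }x\le\alpha,\qquad q(x)=1\ \text{ for }x\ge\beta .
\]
Then $q$ is continuous and nondecreasing on $\R$, and $q(\pm\infty)=\pm1$. To pass through a finite endpoint of $I$, we use a consequence of the mean value theorem:
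\begin{itemize}
\item[$(*)$] if $h_0,h_1\in C(\R)$ and $h_0'=h_1$ outside a finite set, then $h_0'=h_1$ on $\R$.
\end{itemize}

\begin{lemma}\label{lem:ode}
The functions $v\in C^1(\R)$ such that $v'=f(v)$ and $v(\pm\infty)=\pm1$ are exactly the translates of $q$.
\end{lemma}

\begin{proof}
We have $q'=f(q)$ away from $\alpha$ and $\beta$, hence everywhere by $(*)$. Conversely, any such $v$ is nondecreasing because $f\ge0$. Thus $\{|v|<1\}$ is an open interval which $v$ maps onto $(-1,1)$, with $v=-1$ to its left and $v=1$ to its right. On this interval $(T\circ v)'=1$, so $T(v(x))=x-a$ for some $a\in\R$. The interval is therefore $a+I$, and $v=q(\cdot-a)$ on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two steps prove the main assertion, and the last two prove $(i)$--$(iii)$.

\medskip
\noindent\textbf{Step 1. The minimizers.}
By Lemma~\ref{lem:ode}, $\|q'\|_{L^\infty}=\max_{[-1,1]}f<1$. The translates of $q$ thus belong to $\calX$ and give equality in Proposition~\ref{prop:bound}, so they are minimizers. Consequently every minimizer $u$ gives equality, that is, $\nabla u=f(u)e_1$ almost everywhere. The right-hand side is continuous, so $u$ is of class $C^1$. As $\nabla_yu=0$ and $\omega$ is connected, $u$ depends only on $x$. By Lemma~\ref{lem:ode}, it is a translate of $q$.

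\medskip
\noindent\textbf{Step 2. The second order equation.}
From $q'=f(q)$ and \eqref{eq:fg} we read off the limits $q'(\pm\infty)=0$, the identity \eqref{eq:energy}, and
\[
\frac{q'}{\sqrt{1-|q'|^2}}=g(q).
\]
Differentiating $g^2=W(2+W)$ gives $g'f=W'$ on $(-1,1)$. Hence $(g\circ q)'=W'(q)$ on $I$. Both sides vanish outside $\overline I$, so by $(*)$ this equality holds on $\R$. Therefore $q$ solves \eqref{eq:bvp}, and in particular $q\in C^2(\R)$.

\medskip
\noindent\textbf{Step 3. Other heteroclinic solutions.}
On $(-1,1)$, the ratio $f/\sqrt W=\sqrt{2+W}/(1+W)$ lies between two positive constants. So \eqref{eq:div} means that $L:=\beta-\alpha$ is infinite.

Let $v$ solve \eqref{eq:bvp} and put $p=v'/\sqrt{1-|v'|^2}$. The function
\[
\frac1{\sqrt{1-|v'|^2}}-W(v)=\sqrt{1+p^2}-W(v)
\]
has derivative $v'p'-W'(v)v'=0$ and tends to $1$ at infinity. It is therefore equal to $1$, which by \eqref{eq:fg} says that $|v'|=f(v)$. If $v$ is nondecreasing, it is a translate of $q$ by Lemma~\ref{lem:ode}.

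Otherwise, let $(c,d)$ be a connected component of $\{v'<0\}$. At each end of it, $v$ tends to a well: at a finite end because $f(v)=|v'|=0$ there, and at an infinite end by \eqref{eq:bvp}. Being strictly decreasing on $(c,d)$, $v$ goes from $1$ to $-1$. The limits in \eqref{eq:bvp} then force $c$ and $d$ to be finite. Since $(T\circ v)'=-1$ on $(c,d)$, we get $L=d-c<+\infty$.

Conversely, if $L<+\infty$, consider
\[
v(x)=\begin{cases}
q(x)&\text{if }x\le\beta,\\
q(2\beta-x)&\text{if }\beta\le x\le\beta+L,\\
q(x-2L)&\text{if }x\ge\beta+L.
\end{cases}
\]
Each piece solves the differential equation, which is invariant under translations and reflections of $x$. At the two junctions the values agree, and the first and second derivatives vanish. Hence $v$ is a solution of \eqref{eq:bvp} that is not monotone. This proves $(i)$.

\medskip
\noindent\textbf{Step 4. Higher regularity.}
By the inverse function theorem, $q\in C^{k+1}(I)$ if and only if $T\in C^{k+1}((-1,1))$. As $T'=1/f$, this is equivalent to $f\in C^k((-1,1))$, and by \eqref{eq:fg} to $W\in C^k((-1,1))$. This proves $(ii)$. If $W\in C^2(\R)$, Taylor's formula at the wells gives $W(s)\le C(1-|s|)^2$ on $[-1,1]$. Then $\int\mathrm{d}s/\sqrt{W}$ diverges at both $-1$ and $1$, so $I=\R$, and $(iii)$ follows from $(i)$ and $(ii)$.
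\end{proof}

\begin{remark}
The proof gives the exact values
\[
\min_{\calX}\calJ=|\omega|\int_{-1}^1\sqrt{W(2+W)}\dd s,
\qquad
\|q'\|_{L^\infty}=\sqrt{1-\Big(1+\max_{[-1,1]}W\Big)^{-2}} .
\]
The second one is the upper bound obtained in \cite{BCN} by stretching. Moreover, \eqref{eq:identity} shows that $\|\nabla u-f(u)e_1\|_{L^2}^2\le2\big(\calJ(u)-\min_\calX\calJ\big)$ for every $u\in\calX$.
\end{remark}

It remains to check that the two corrections cannot be avoided. The mechanism is a familiar one: a profile that reaches the wells at finite distance is a compacton, and compactons can be glued as in Step~3. See \cite{RS,FLP} for related models.

\begin{example}\label{ex}
The potential $W(s)=|1-s^2|^{3/2}$ satisfies $(W_1)$ and $(W_2)$, and $\int_{-1}^1(1-s^2)^{-3/4}\dd s$ is finite. So $I$ is bounded and, by $(i)$, problem \eqref{eq:bvp} has a solution which is not a translate of the minimizer. As $s\to1^-$,
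\[
f(s)\sim\sqrt{2W(s)}\sim2^{5/4}(1-s)^{3/4},
\qquad\text{whence}\qquad
\beta-T(s)\sim2^{3/4}(1-s)^{1/4}.
\]
Thus $1-q(x)\sim\frac18(\beta-x)^4$ as $x\to\beta^-$, while $q=1$ on $[\beta,+\infty)$. The minimizer is therefore not of class $C^4$.
\end{example}

\end{document}
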